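\documentclass[10pt, leqno]{amsart}
\usepackage{enumerate}
\usepackage{amsmath,amssymb,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bb}{\mathbin{\boxplus\!\boxplus}}
\newcommand{\pd}{\partial}

\title{A Rolle theorem and a L\'{e}vy-Hin\v{c}in formula in finite bi-free probability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a bi-free counterpart of the finite free convolution of polynomials. Our main theorem is a planar version of Rolle's theorem: a configuration of $n$ points in the plane can be differentiated any number of times, and each derivative is a probability measure which couples the zeros of the derivatives of the two marginal polynomials. The limits of high derivatives are classified by a L\'{e}vy-Hin\v{c}in formula, which defines a planar Laguerre-P\'{o}lya class. As the degree tends to infinity, we recover the additive bi-free convolution, its partial semigroups, and all compactly supported bi-free infinitely divisible distributions.
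\end{abstract}

\maketitle

\section{Introduction}

The free convolution $\boxplus$ is the large degree limit of an operation on polynomials. This operation, $\boxplus_n$, goes back to Walsh \cite{W22}, and its connection with free probability was found by Marcus, Spielman, and Srivastava \cite{MSS22, M21} (see also \cite{AP18}). In the resulting finite free probability theory, a probability measure on $\R$ is replaced by a real-rooted polynomial, and the classical theorems on real zeros explain the positivity theorems of free probability. Rolle's theorem corresponds to the existence of the convolution powers $\mu^{\boxplus t}$, $t\geq 1$, of Nica and Speicher \cite{NS96}, because the zeros of repeated derivatives converge to these powers \cite{S20, HK21, AGP23}. The Laguerre-P\'{o}lya class corresponds to the free L\'{e}vy-Hin\v{c}in formula, as shown by Campbell \cite{C24} and by Campbell and Jalowy \cite{CJ26}.

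Voiculescu's bi-free probability \cite{V14, V16} provides a convolution $\bb$ of probability measures on $\R^2$ whose marginals are free convolutions. Gu, Huang, and Mingo \cite{GHM} obtained its L\'{e}vy-Hin\v{c}in formula and its convolution powers in the compactly supported case, and the analytic theory was developed in \cite{HW16, HHW18, BBGS18}. To our knowledge, this theory has had no finite counterpart. Multivariate convolutions of polynomials have been studied, for instance in \cite{LR18, M20}, but they do not attach a planar measure to a polynomial. The difficulty is that the zeros of two polynomials determine only the marginals of such a measure. One must also say how a coupling between the zeros is transformed, and then prove that the new coupling has no negative mass.

In this paper, we encode points $(a_1,b_1),\dots,(a_n,b_n)$ of the plane by the polynomial
$$P(x,y,u)=\prod_{i=1}^n\big((x-a_i)(y-b_i)-u\big).$$
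Its value at $u=0$ is the product $p(x)q(y)$ of the marginal polynomials, and its first derivative in $u$ records which $a_i$ is paired with which $b_k$. The role of differentiation is played by
$$\Box=\pd_x\pd_y-u\pd_u^2.$$
Our main result (Theorem \ref{rolle}) states that, for every $j$, the polynomial $\Box^jP$ encodes a probability measure which couples the zeros of $p^{(j)}$ with the zeros of $q^{(j)}$. For $j=1$ the masses are squared overlaps of eigenvectors. This argument cannot be iterated, since $\Box P$ is in general not a product. We deduce the general case from a matrix inequality for pairs of zeros of an elementary symmetric polynomial (Theorem \ref{matrix}), which we prove by deforming that polynomial along a flow that acts on the points by transpositions.

We then determine all limits of high derivatives of configurations (Theorem \ref{LH}). They are described by a drift, a covariance matrix, and a square summable family of jumps in the plane, and they form a semigroup of probability measures under a finite bi-free convolution $\bb_n$. Finally, we show that as the degree grows, $\bb_n$ converges to $\bb$, repeated differentiation converges to the bi-free convolution powers, and the limits of high derivatives yield every compactly supported $\bb$-infinitely divisible distribution (Theorems \ref{limit} and \ref{limitID}). The existence theorems of \cite{GHM} are thus limits of exact statements about finitely many points, and they are obtained here without operators on a Hilbert space. One basic question remains open: we do not prove that $\bb_n$ produces a positive measure from two arbitrary configurations (see Remark \ref{open}).

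The remainder of the paper is divided into four sections. Section 2 recalls the bi-free $\mathcal{R}$-transform and defines the finite objects. Section 3 proves the planar Rolle theorem, Section 4 contains the finite L\'{e}vy-Hin\v{c}in formula and examples, and Section 5 treats the large degree limits.

\section{Preliminaries}

\subsection{Bi-free cumulants}

To a real $2$-sequence $\kappa=\{\kappa_{a,b}\}_{a+b\geq1}$ we associate the formal series
$$R_1(\xi)=\sum_{a\geq1}\kappa_{a,0}\xi^{a-1},\quad R_2(\eta)=\sum_{b\geq1}\kappa_{0,b}\eta^{b-1},\quad R(\xi,\eta)=\sum_{a,b\geq1}\kappa_{a,b}\xi^{a-1}\eta^{b-1}.$$
We define series $g_1(x)$, $g_2(y)$, and $G(x,y)$ in $1/x$ and $1/y$ by
\begin{equation}\label{Rtransform}
x=\frac1{g_1}+R_1(g_1),\qquad y=\frac1{g_2}+R_2(g_2),\qquad \frac1G=\frac1{g_1g_2}-R(g_1,g_2).
\end{equation}
The series $G$ determines $g_1$ and $g_2$, and hence $\kappa$. By Voiculescu's formula for the partial bi-free $\mathcal{R}$-transform \cite{V16}, the sequence $\kappa$ is the sequence $\kappa^\mu$ of bi-free cumulants of a compactly supported planar probability measure $\mu$ exactly when $G$ is the expansion at infinity of
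$$G_\mu(x,y)=\int_{\R^2}\frac{d\mu(s,t)}{(x-s)(y-t)}.$$
In this case $g_1$ and $g_2$ are the Cauchy transforms of the marginals. The bi-free convolution is characterized by $\kappa^{\mu\bb\nu}=\kappa^\mu+\kappa^\nu$.

\subsection{Planar polynomials}

Let $D=xy-u$, and let $\cP_n$ be the space of real polynomials of total degree at most $n$ in $x$, $y$, and $D$. Partial derivatives always refer to the variables $(x,y,u)$. The operators
$$\pd_x,\qquad \pd_y,\qquad \Lambda=u\pd_u^2,\qquad \Box=\pd_x\pd_y-\Lambda$$
commute. The operator $\Lambda$ is the boundary case $\alpha=-1$ of the operator $u\pd_u^2+(\alpha+1)\pd_u$ of rectangular finite free probability \cite{GM22, C24}. A direct computation gives
\begin{equation}\label{box}
\Box(x^ay^bD^c)=ab\,x^{a-1}y^{b-1}D^c+c(a+b+c)\,x^ay^bD^{c-1}.
\end{equation}
Thus $\Box$ maps $\cP_n$ into $\cP_{n-1}$. The operators $\pd_x$ and $\pd_y$ preserve $\cP_n$, and therefore so does $\Lambda$. All of them are nilpotent on $\cP_n$, so every formal power series $\Phi(\xi,\eta,\lambda)$ defines an operator $\Phi(\pd)=\Phi(\pd_x,\pd_y,\Lambda)$ on $\cP_n$. Since $\Lambda P$ is divisible by $u$, we have
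\begin{equation}\label{level0}
(\Phi(\pd)P)(x,y,0)=\Phi(\pd_x,\pd_y,0)\big(P(x,y,0)\big).
\end{equation}
For $P\in\cP_n$ and $1\leq m\leq n$, the \textit{derivative of $P$ of degree $m$} is
$$P^{[m]}=(m!/n!)^2\,\Box^{n-m}P\in\cP_m.$$
In particular, $(D^n)^{[m]}=D^m$.

\begin{defn}
A polynomial $P\in\cP_n$ is \textit{split} if $P(x,y,0)=p(x)q(y)$, where $p$ and $q$ are monic of degree $n$. We call $p$ and $q$ the \textit{marginals} of $P$, and we put
$$P^\sharp(x,y)=-\pd_uP(x,y,0),\qquad G_P(x,y)=\frac{P^\sharp(x,y)}{n\,p(x)q(y)}.$$
A split polynomial is \textit{positive} if $p$ and $q$ are real-rooted and $G_P=G_{\mu_P}$ for a probability measure $\mu_P$ carried by the pairs of zeros of $p$ and $q$.
\end{defn}

A \textit{configuration} is a family of $n$ points $(a_i,b_i)\in\R^2$, and its polynomial is $\prod_i((x-a_i)(y-b_i)-u)\in\cP_n$. This polynomial is positive, and its measure is the empirical measure of the points. If $P$ is split, then by \eqref{level0} so is $P^{[m]}$, and its marginals are the monic multiples of $p^{(n-m)}$ and $q^{(n-m)}$.

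\begin{lem}\label{basic}
Let $P\in\cP_n$ be split with marginals $p$ and $q$.
\begin{enumerate}[$(1)$]
\item If $P$ is positive, then the marginals of $\mu_P$ are the empirical measures of the zeros of $p$ and $q$.
\item If $p$ and $q$ have simple real zeros, then $P$ is positive if and only if
$$\frac{P^\sharp(x_0,y_0)}{n\,p'(x_0)q'(y_0)}\geq0$$
for all zeros $x_0$ of $p$ and $y_0$ of $q$. This number is then $\mu_P(\{(x_0,y_0)\})$.
\end{enumerate}
Moreover, the positive polynomials form a closed subset of $\cP_n$.
\end{lem}

\begin{proof}
The monomial $x^ay^bD^c$ contributes $x^{a+c}y^{b+c}$ to $pq$ and $c\,x^{a+c-1}y^{b+c-1}$ to $P^\sharp$, and $b+c=n$ forces $a=0$. Hence $P^\sharp$ has degree at most $n-1$ in each variable, and its coefficient of $y^{n-1}$ is $p'(x)$. Likewise, its coefficient of $x^{n-1}$ is $q'(y)$. Assertion (1) follows by letting $y\to\infty$ or $x\to\infty$, and assertion (2) follows from the partial fraction expansion of $G_P$. Along a convergent sequence of positive polynomials the zeros of the marginals converge, and any weak limit point of the measures represents the limit polynomial.
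\end{proof}

\subsection{The finite bi-free convolution}

Write $(n)_k=n(n-1)\cdots(n-k+1)$. For $a+b+c\leq n$, formula \eqref{box} and the Leibniz rule give
\begin{equation}\label{triangular}
\pd_x^a\pd_y^b\Box^cD^n=(n)_c^2\sum_{r\geq0}r!\binom ar\binom br(n-c)_{a+b-r}\,y^{a-r}x^{b-r}D^{n-a-b-c+r}.
\end{equation}
This system is triangular, so these polynomials form a basis of $\cP_n$. In particular, every $P\in\cP_n$ can be written as $\Phi(\pd)D^n$. We call $\Phi$ a \textit{symbol} of $P$.

\begin{defn}
If $P,Q\in\cP_n$ have symbols $\Phi$ and $\Psi$, their \textit{finite bi-free convolution} is $P\bb_nQ=\Phi(\pd)\Psi(\pd)D^n$.
\end{defn}

This equals both $\Phi(\pd)Q$ and $\Psi(\pd)P$, so it does not depend on the choice of symbols. The operation is bilinear, commutative, and associative. The definition is modelled on the formula $\hat p(\pd_x)x^n\boxplus_n\hat r(\pd_x)x^n=\hat p(\pd_x)\hat r(\pd_x)x^n$ of \cite{MSS22}.

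Suppose that $P$ is split, with marginals $\hat p(\pd_x)x^n$ and $\hat q(\pd_y)y^n$. The operators $\pd_x^{n+1}$ and $\pd_y^{n+1}$ annihilate $D^n$, so by \eqref{level0} we may choose its symbol with
\begin{equation}\label{splitsymbol}
\Phi(\xi,\eta,0)=\hat p(\xi)\hat q(\eta).
\end{equation}
Consequently, the convolution of split polynomials is split, and its marginals are the finite free convolutions of the marginals.

\section{Derivatives of planar configurations}

\subsection{The planar Rolle theorem}

\begin{thm}\label{rolle}
Let $P$ be the polynomial of a configuration of $n$ points in $\R^2$. Then $P^{[m]}$ is positive for every $1\leq m\leq n$.
\end{thm}

The theorem rests on an inequality for the elementary symmetric polynomials $e_m$. For $\alpha\in\R^n$ and $I\subset[n]=\{1,\dots,n\}$, put $\alpha_I=\prod_{i\in I}\alpha_i$. For $\alpha,\beta\in\R^n$ and $1\leq m\leq n$, let $M(\alpha,\beta)$ be the symmetric $n\times n$ matrix with entries
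$$M_{ii}=\pd_ie_m(\alpha)\,\pd_ie_m(\beta),\qquad M_{ik}=\sum_{\substack{I,J\subset[n]\setminus\{i,k\}\\|I|=|J|=m-1}}\frac{\alpha_I\beta_J}{|I\setminus J|+1}\quad(i\neq k).$$

\begin{thm}\label{matrix}
If $e_m(\alpha)=e_m(\beta)=0$, then $e_{m-1}(\alpha)e_{m-1}(\beta)M(\alpha,\beta)$ is positive semi-definite.
\end{thm}

We first show that this inequality implies the Rolle theorem.

\begin{proof}[Proof of Theorem \ref{rolle}]
By Lemma \ref{basic}, we may assume that the $a_i$ are distinct and that the $b_i$ are distinct. Put $j=n-m$. Then $p^{(j)}$ and $q^{(j)}$ have simple real zeros. Fix a zero $x_0$ of the first and a zero $y_0$ of the second, and let $\alpha_i=x_0-a_i$ and $\beta_i=y_0-b_i$. We have $e_m(\alpha)=0$ and $p^{(j+1)}(x_0)=(j+1)!\,e_{m-1}(\alpha)$, and similarly for $\beta$. Moreover,
$$P(x_0+x,y_0+y,u)=\sum_{I,J\subset[n]}\alpha_I\beta_J\,x^{|J\setminus I|}y^{|I\setminus J|}D^{n-|I\cup J|}.$$

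The value of $(\Box^j(x^ay^bD^c))^\sharp$ at the origin is the coefficient of the monomial $D$ in $\Box^j(x^ay^bD^c)$. By \eqref{box}, it vanishes unless $a=b$ and $a+c=j+1$. In that case it equals $j!\,(j+1)!\,c/(a+1)$. Indeed, this is clear for $j=0$, and the inductive step is the identity
$$ac+\frac{c(2a+c)(c-1)}{a+1}=\frac{c(a+c)(a+c-1)}{a+1}.$$
Writing $d=|I\setminus J|$ and $c=n-|I\cup J|$, we obtain
$$(\Box^jP)^\sharp(x_0,y_0)=j!^2\sum_{|I|=|J|=m-1}\alpha_I\beta_J\,\frac{c(j+1)}{d+1}.$$
Since $c+d=j+1$, we have $c(j+1)/(d+1)=c+c(c-1)/(d+1)$, which is the coefficient of $\alpha_I\beta_J$ in $\sum_{i,k}M_{ik}$. The number in Lemma \ref{basic}(2) for $P^{[m]}$ is therefore
\begin{equation}\label{mass}
\frac{\sum_{i,k}M_{ik}(\alpha,\beta)}{m(j+1)^2\,e_{m-1}(\alpha)e_{m-1}(\beta)},
\end{equation}
which is non-negative by Theorem \ref{matrix}.
\end{proof}

\begin{rmk}
Let $j=1$, and put $v_i=1/\alpha_i$ and $v_i'=1/\beta_i$. Then $\sum_iv_i=\sum_iv_i'=0$, and \eqref{mass} reduces to
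$$\frac1{n-1}\cdot\frac{\langle v,v'\rangle^2}{\|v\|^2\|v'\|^2}.$$
The vectors $v$ and $v'$ are eigenvectors of the compressions of $\mathrm{diag}(a_i)$ and $\mathrm{diag}(b_i)$ to the hyperplane orthogonal to $(1,\dots,1)$. These compressions need not commute, which is why this description does not carry over to the next derivative.
\end{rmk}

\subsection{A family of quadratic forms}

We now embed $M(\alpha,\beta)$ in a family of matrices which can be deformed to a diagonal one. In the rest of this section, $\xi,\eta,\delta,w$ are indeterminates. For $\alpha,\beta,\zeta\in\R^n$, put
$$\ell_{ik}=1+\xi\alpha_i+\eta\beta_k+\delta\alpha_i\beta_k,\qquad L_i=L(\alpha_i,\beta_i,\zeta_i)=\ell_{ii}+w\zeta_i-\delta\zeta_i^2.$$
The part of $L_1\cdots L_n$ which is quadratic in $\zeta$ is
$$\Pi(\alpha,\beta;\zeta)=-\delta\sum_i\zeta_i^2\prod_{l\neq i}\ell_{ll}+w^2\sum_{i<k}\zeta_i\zeta_k\prod_{l\neq i,k}\ell_{ll}.$$
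It belongs to $\mathcal V=\R[\xi,\eta,\delta]\oplus w^2\R[\xi,\eta,\delta]$. Define a linear map $\E:\mathcal V\to\R[z,z']$ as follows. For $h\in\R[\xi,\eta,\delta]$,
\begin{align*}
\E(h)&=\tfrac12\big(h(z,z',zz')+h(z',z,zz')\big),\\
\E(w^2h)&=(z-z')^2\int_0^1h\big(sz+(1-s)z',\,sz'+(1-s)z,\,zz'\big)\,ds.
\end{align*}
For a real sequence $c=(c_r)_{r\geq0}$, let $f_c=\sum_rc_re_r$ and
$$Q_c(\alpha,\beta;\zeta)=-\sum_{r,r'}c_rc_{r'}\,[z^rz'^{r'}]\,\E\,\Pi(\alpha,\beta;\zeta),$$
where the bracket denotes extraction of a coefficient. This is a quadratic form in $\zeta$, and only $c_0,\dots,c_n$ enter it.

\begin{lem}\label{forms}
\begin{enumerate}[$(1)$]
\item The coefficient of $\zeta_i^2$ in $Q_c$ is $\pd_if_c(\alpha)\,\pd_if_c(\beta)$.
\item If $c_r=1$ for all $r$, then $Q_c$ is diagonal.
\item If $c_m=1$ and $c_r=0$ for $r\neq m$, then the matrix of $Q_c$ is $M(\alpha,\beta)$.
\item For $\rho>0$, we have $Q_c(\rho\alpha,\rho\beta;\rho\zeta)=Q_{(\rho^rc_r)}(\alpha,\beta;\zeta)$.
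\end{enumerate}
\end{lem}

\begin{proof}
Assertion (1) holds because $\ell_{ll}(z,z',zz')=(1+z\alpha_l)(1+z'\beta_l)$. In (2) we evaluate at $z=z'=1$, where $\E(w^2h)$ vanishes. Assertion (4) follows from homogeneity.

For (3), expand
$$\prod_{l\neq i,k}\ell_{ll}=\sum_{I,J}\alpha_I\beta_J\,\xi^{|I\setminus J|}\eta^{|J\setminus I|}\delta^{|I\cap J|}.$$
Only the terms with $|I|+|J|=2m-2$ contribute. The coefficient of $(zz')^m$ in a homogeneous polynomial of degree $2m$ is its mean over $z=e^{\mathrm i\vartheta}$, $z'=\bar z$. The map $(\vartheta,v)\mapsto\omega=\cos\vartheta+\mathrm iv\sin\vartheta$, defined on $[0,2\pi]\times[-1,1]$, covers the unit disc twice with Jacobian $\sin^2\vartheta$. Hence, for $a+b+2d=2m-2$,
$$-[(zz')^m]\,\E(w^2\xi^a\eta^b\delta^d)=\frac1\pi\int_0^{2\pi}\!\!\int_{-1}^1\omega^a\bar\omega^b\sin^2\vartheta\,dv\,d\vartheta=\frac2\pi\int_{|\omega|<1}\omega^a\bar\omega^b\,dA.$$
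This is $2/(a+1)$ if $a=b$, and $0$ otherwise. So the coefficient of $\zeta_i\zeta_k$ is $2M_{ik}$.
\end{proof}

Let $N=\xi\pd_\xi+\eta\pd_\eta+\delta\pd_\delta+w\pd_w$, and consider the operator
$$\Omega=\tfrac12N(N-1)+\tfrac12\delta^2\pd_\delta^2-\delta\pd_\xi\pd_\eta+\delta\pd_w^2.$$
It preserves $\mathcal V$. It is of second order and annihilates affine functions, so
\begin{equation}\label{pairs}
\Omega(L_1\cdots L_n)=\sum_{i<k}\Omega(L_iL_k)\prod_{l\neq i,k}L_l,
\end{equation}
where
\begin{equation}\label{Gamma}
\begin{aligned}
\Omega(L_iL_k)={}&(L_i-1)(L_k-1)+\delta^2(\alpha_i\beta_i-\zeta_i^2)(\alpha_k\beta_k-\zeta_k^2)\\
&-\delta(\alpha_i\beta_k+\alpha_k\beta_i-2\zeta_i\zeta_k).
\end{aligned}
\end{equation}

\begin{lem}\label{intertwine}
On $\mathcal V$, we have $\E\,\Omega=\tfrac12(z^2\pd_z^2+z'^2\pd_{z'}^2)\,\E$.
\end{lem}

\begin{proof}
Consider $\delta^dH$, where $H\in\mathcal V$ is homogeneous of degree $k$ in $\xi,\eta,w$ and does not involve $\delta$. Then
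$$\Omega(\delta^dH)=\left(\tbinom{k+d}2+\tbinom d2\right)\delta^dH-\delta^{d+1}(\pd_\xi\pd_\eta-\pd_w^2)H.$$
The polynomial $\E H$ is homogeneous of degree $k$, and for $r+r'=k$ we have
$$\tbinom{r+d}2+\tbinom{r'+d}2=\tbinom{k+d}2+\tbinom d2-rr'.$$
It therefore suffices to prove that $\pd_z\pd_{z'}\E H=\E(\pd_\xi\pd_\eta-\pd_w^2)H$.

This is clear if $H$ does not involve $w$. If $H=w^2h$, write $z=\sigma+\rho$, $z'=\sigma-\rho$, and $\tilde h(\sigma,v)=h(\sigma+v,\sigma-v)$. Then $\E H=2\rho\int_{-\rho}^\rho\tilde h\,dv$ and $\pd_z\pd_{z'}=\frac14(\pd_\sigma^2-\pd_\rho^2)$, so
\begin{align*}
\pd_z\pd_{z'}\E H&=2\rho\int_{-\rho}^\rho\tfrac14(\tilde h_{\sigma\sigma}-\tilde h_{vv})\,dv-\tilde h(\sigma,\rho)-\tilde h(\sigma,-\rho)\\
&=\E(w^2h_{\xi\eta})-2\,\E h.\qedhere
\end{align*}
\end{proof}

\subsection{The exchange identity}

The next lemma is the main step. It expresses $\Omega$ as a motion of the points together with an exchange of their second coordinates, and the exchange comes with a non-negative coefficient.

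Suppose that $\alpha_1\neq\alpha_2$ and $\beta_1\neq\beta_2$. Put
$$\theta=\frac{\alpha_1}{\alpha_1-\alpha_2},\quad\phi=\frac{\beta_1}{\beta_1-\beta_2},\quad\bar\theta=1-\theta,\quad\bar\phi=1-\phi,\quad\epsilon=\theta-\phi,$$
and
$$U=\bar\phi\zeta_1+\theta\zeta_2,\qquad V=\bar\theta\zeta_1+\phi\zeta_2,\qquad b=\theta\phi\zeta_2-\bar\theta\bar\phi\zeta_1.$$
Define the vector field
$$X=\frac{\alpha_1\alpha_2}{\alpha_1-\alpha_2}(\pd_{\alpha_1}-\pd_{\alpha_2})+\frac{\beta_1\beta_2}{\beta_1-\beta_2}(\pd_{\beta_1}-\pd_{\beta_2}).$$

\begin{lem}\label{exchange}
If $\epsilon\neq0$, then, modulo terms of degree at least $3$ in $\zeta$,
$$-\Omega(L_1L_2)=\epsilon^2L(\alpha_1,\beta_2,U/\epsilon)L(\alpha_2,\beta_1,-V/\epsilon)+\big(X-\epsilon^2+b(\pd_{\zeta_1}-\pd_{\zeta_2})\big)(L_1L_2).$$
\end{lem}

\begin{proof}
We compare the terms of each degree in $\zeta$, using \eqref{Gamma}. Let $\upsilon=\xi\eta-\delta$, $A_i=\xi+\delta\beta_i$, and $B_i=\eta+\delta\alpha_i$. In degree $0$, we have
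\begin{align*}
\Omega(\ell_{11}\ell_{22})&=\alpha_1\alpha_2A_1A_2+\beta_1\beta_2B_1B_2+\upsilon(\alpha_1\beta_2+\alpha_2\beta_1),\\
\ell_{12}\ell_{21}-\ell_{11}\ell_{22}&=\upsilon(\alpha_1-\alpha_2)(\beta_1-\beta_2),\\
(\pd_{\alpha_1}-\pd_{\alpha_2})(\ell_{11}\ell_{22})&=-(\alpha_1-\alpha_2)A_1A_2-\upsilon(\beta_1-\beta_2),\\
(\pd_{\beta_1}-\pd_{\beta_2})(\ell_{11}\ell_{22})&=-(\beta_1-\beta_2)B_1B_2-\upsilon(\alpha_1-\alpha_2).
\end{align*}
The claim in degree $0$ thus reduces to the first of the elementary identities
\begin{equation}\label{eps}
\epsilon^2+\theta\bar\theta+\phi\bar\phi=\theta\bar\phi+\bar\theta\phi=1-\theta\phi-\bar\theta\bar\phi.
\end{equation}

The expression $\ell_{ik}$ is affine in $\alpha_i$ and in $\beta_k$, and $\bar\theta\alpha_1+\theta\alpha_2=\bar\phi\beta_1+\phi\beta_2=0$. With $K_i=\ell_{ii}-1+\delta\alpha_i\beta_i=\alpha_iA_i+\beta_iB_i$, this gives
\begin{equation}\label{interp}
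\begin{aligned}
1&=\bar\theta\bar\phi\,\ell_{11}+\bar\theta\phi\,\ell_{12}+\theta\bar\phi\,\ell_{21}+\theta\phi\,\ell_{22},\\
X\ell_{11}&=\theta\bar\theta(\ell_{21}-\ell_{11})+\phi\bar\phi(\ell_{12}-\ell_{11}),\\
X\ell_{22}&=\theta\bar\theta(\ell_{12}-\ell_{22})+\phi\bar\phi(\ell_{21}-\ell_{22}),\\
K_1&=\theta(\ell_{11}-\ell_{21})+\phi(\ell_{11}-\ell_{12}),\\
K_2&=\bar\theta(\ell_{22}-\ell_{12})+\bar\phi(\ell_{22}-\ell_{21}).
\end{aligned}
\end{equation}
Write $Y=X-\epsilon^2$. In degree $1$, after division by $w$, the claim reads
\begin{align*}
(\zeta_1+\zeta_2)\cdot1-\zeta_1\ell_{22}-\zeta_2\ell_{11}={}&\epsilon(U\ell_{21}-V\ell_{12})+\zeta_1Y\ell_{22}+\zeta_2Y\ell_{11}\\
&+b(\ell_{22}-\ell_{11}).
\end{align*}
Substitute \eqref{interp} and use \eqref{eps}. On both sides, the coefficients of $\ell_{11}$, $\ell_{12}$, $\ell_{21}$, $\ell_{22}$ are
$$\bar\theta\bar\phi(\zeta_1+\zeta_2)-\zeta_2,\quad\bar\theta\phi(\zeta_1+\zeta_2),\quad\theta\bar\phi(\zeta_1+\zeta_2),\quad\theta\phi(\zeta_1+\zeta_2)-\zeta_1.$$

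In degree $2$, the coefficient of $w^2$ gives the claim
$$-\zeta_1\zeta_2=-UV-\epsilon^2\zeta_1\zeta_2+b(\zeta_2-\zeta_1),$$
which follows from \eqref{eps}. The remaining terms, divided by $\delta$, give the claim
\begin{align*}
\zeta_1^2K_2+\zeta_2^2K_1-2\zeta_1\zeta_2\cdot1={}&-U^2\ell_{21}-V^2\ell_{12}-\zeta_1^2Y\ell_{22}-\zeta_2^2Y\ell_{11}\\
&-2b(\zeta_1\ell_{22}-\zeta_2\ell_{11}).
\end{align*}
After the same substitution, both sides have the coefficients
\begin{align*}
\ell_{11}&:\ (\theta+\phi)\zeta_2^2-2\bar\theta\bar\phi\zeta_1\zeta_2,&\ell_{12}&:\ -\bar\theta\zeta_1^2-\phi\zeta_2^2-2\bar\theta\phi\zeta_1\zeta_2,\\
\ell_{22}&:\ (\bar\theta+\bar\phi)\zeta_1^2-2\theta\phi\zeta_1\zeta_2,&\ell_{21}&:\ -\bar\phi\zeta_1^2-\theta\zeta_2^2-2\theta\bar\phi\zeta_1\zeta_2.
\end{align*}
This completes the proof.
\end{proof}

For $\tau\geq0$, let $f_\tau$ and $Q_\tau$ correspond to the sequence $c_r=e^{-\tau\binom r2}$, which is one of Laguerre's multiplier sequences. Put $\dot f_\tau=\sum_i\pd_if_\tau$.

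\begin{prop}\label{flow}
Let $T>0$. Suppose that each of $\alpha,\beta\in\R^n$ has distinct coordinates and that $f_T(\alpha)=f_T(\beta)=0$. Then the form $\dot f_T(\alpha)\dot f_T(\beta)\,Q_T(\alpha,\beta;\cdot)$ is positive semi-definite.
\end{prop}

\begin{proof}
By Lemma \ref{intertwine}, differentiating $Q_\tau$ in $\tau$ amounts to replacing $\Pi$ by $-\Omega\Pi$. Insert Lemma \ref{exchange} in \eqref{pairs} for every pair $i<k$, and take the quadratic part in $\zeta$. We obtain
\begin{equation}\label{PDE}
\pd_\tau Q_\tau(\alpha,\beta;\zeta)=\sum_{i<k}\Big[Q_\tau(\alpha,\beta\circ(i\,k);J_{ik}\zeta)+\big(X_{ik}-\epsilon_{ik}^2+b_{ik}(\pd_{\zeta_i}-\pd_{\zeta_k})\big)Q_\tau\Big].
\end{equation}
Here $J_{ik}\zeta$ has the entry $U_{ik}$ in position $i$, the entry $-V_{ik}$ in position $k$, and the entry $\epsilon_{ik}\zeta_l$ in every other position $l$. There is no division by $\epsilon_{ik}$ in \eqref{PDE}, so by continuity it holds whenever $\alpha$ and $\beta$ have distinct coordinates.

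Let $\alpha(\sigma)$ solve
$$\frac{d\alpha_i}{d\sigma}=\sum_{k\neq i}\frac{\alpha_i\alpha_k}{\alpha_i-\alpha_k},\qquad\alpha(0)=\alpha,$$
and define $\beta(\sigma)$ in the same way. The solution exists for all $\sigma\geq0$ and its coordinates remain distinct, because
$$\frac d{d\sigma}\sum_i\alpha_i^2=2\sum_{i<k}\alpha_i\alpha_k\leq(n-1)\sum_i\alpha_i^2$$
and
$$\frac d{d\sigma}\sum_{i<k}\log|\alpha_i-\alpha_k|=\sum_{i\neq k}\frac{\alpha_i\alpha_k}{(\alpha_i-\alpha_k)^2}-\binom n3\geq-\frac{n(n-1)}4-\binom n3.$$
Since $(\pd_i-\pd_k)e_r=-(\alpha_i-\alpha_k)\pd_i\pd_ke_r$, we have $\frac d{d\sigma}e_r(\alpha(\sigma))=-\binom r2e_r(\alpha(\sigma))$. Therefore
$$\prod_i(1+\alpha_i(T))=f_T(\alpha)=0.$$
So there is exactly one index $i_0$ with $\alpha_{i_0}(T)=-1$, and likewise exactly one index $k_0$ with $\beta_{k_0}(T)=-1$. Let
$$\varkappa=\prod_{i\neq i_0}(1+\alpha_i(T))\prod_{k\neq k_0}(1+\beta_k(T))\neq0.$$

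For $\pi\in S_n$ and $0\leq\sigma\leq T$, let $M_\pi(\sigma)$ be the matrix of the form
$$\varkappa\,Q_{T-\sigma}(\alpha(\sigma),\beta(\sigma)\circ\pi;\cdot).$$
By Lemma \ref{forms}, each $M_\pi(T)$ is diagonal, and its only possible non-zero entry is $\varkappa^2$. The motion of the points cancels the terms $X_{ik}$ in \eqref{PDE}, and $b_{ik}$ is linear in $\zeta$. Hence
$$-\frac{dM_\pi}{d\sigma}=B_\pi^{\mathsf T}M_\pi+M_\pi B_\pi+\sum_{i<k}J_{ik,\pi}^{\mathsf T}\,M_{\pi\circ(i\,k)}\,J_{ik,\pi},$$
where $B_\pi$ and $J_{ik,\pi}$ are real matrices depending continuously on $\sigma$. Solve this linear system backwards from $\sigma=T$, by variation of constants and Picard iteration. Each $M_\pi(0)$ is then a convergent sum of integrals of matrices of the form $K^{\mathsf T}M_{\pi'}(T)K$, and so it is positive semi-definite.

The diagonal entries of the matrices $M_\pi(0)$ show that $\varkappa\,\pd_if_T(\alpha)\pd_kf_T(\beta)\geq0$ for all $i$ and $k$. Thus $\varkappa\dot f_T(\alpha)\dot f_T(\beta)\geq0$. Multiplying $M_{\mathrm{id}}(0)$ by this number and dividing by $\varkappa^2$ gives the assertion.
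\end{proof}

\begin{proof}[Proof of Theorem \ref{matrix}]
We may assume that $e_{m-1}(\alpha)e_{m-1}(\beta)\neq0$. With $\rho=e^{T(m-1/2)}$, we have
$$\rho^re^{-T\binom r2}=e^{Tm^2/2}\,c^T_r,\qquad\text{where }c^T_r=e^{-T(r-m)^2/2}.$$
By Lemma \ref{forms}(4), Proposition \ref{flow} also holds for the sequence $c^T$. As $T\to\infty$, this sequence converges to the one in Lemma \ref{forms}(3).

The function $h\mapsto e_m(\alpha+h(1,\dots,1))$ has a simple zero at $0$, with derivative $(n-m+1)e_{m-1}(\alpha)$. By the intermediate value theorem, for large $T$ there are numbers $h_T\to0$ such that
$$\alpha^T=\alpha+T^{-1}(1,2,\dots,n)+h_T(1,\dots,1)$$
is a zero of $f_{c^T}$. Its coordinates are distinct for large $T$. Define $\beta^T$ similarly. Applying Proposition \ref{flow} to $(\alpha^T,\beta^T)$ and letting $T\to\infty$, we find that $(n-m+1)^2e_{m-1}(\alpha)e_{m-1}(\beta)M(\alpha,\beta)$ is positive semi-definite.
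\end{proof}

\section{A finite L\'{e}vy-Hin\v{c}in formula}

In one variable, the limits of high derivatives of real-rooted polynomials are the Appell polynomials of Laguerre-P\'{o}lya functions (see \cite{C24} and the references there). We now find the planar analogue.

\begin{defn}
\textit{L\'{e}vy data} consist of a vector $\gamma\in\R^2$, a positive semi-definite real $2\times2$ matrix $\Sigma=(\sigma_{kl})$, and an at most countable family of jumps $(s_i,t_i)\in\R^2\setminus\{(0,0)\}$ with $\sum_i(s_i^2+t_i^2)<\infty$. The associated \textit{planar Laguerre-P\'{o}lya function} is
\begin{equation}\label{LP}
\begin{aligned}
\Phi(\xi,\eta,\lambda)={}&\exp\left(-\gamma_1\xi-\gamma_2\eta-\tfrac12\sigma_{11}\xi^2-\sigma_{12}\lambda-\tfrac12\sigma_{22}\eta^2\right)\\
&\times\prod_i\big((1-s_i\xi)(1-t_i\eta)-s_it_i\lambda\big)e^{s_i\xi+t_i\eta}.
\end{aligned}
\end{equation}
\end{defn}

The logarithm of the factor corresponding to a jump $(s,t)$ is
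\begin{equation}\label{logfactor}
-\sum_{a\geq2}\frac{(s\xi)^a+(t\eta)^a}a-\sum_{c\geq1}\frac1c\left(\frac{st\lambda}{(1-s\xi)(1-t\eta)}\right)^c.
\end{equation}
Each of its coefficients is a multiple of a monomial in $(s,t)$ of degree at least $2$, so the product in \eqref{LP} converges coefficientwise. The part of \eqref{logfactor} of degree $2$ in $(s,t)$ is $-\frac12s^2\xi^2-st\lambda-\frac12t^2\eta^2$.

\begin{thm}\label{LH}
Let $A_m\in\cP_m$ for $m\geq1$. Then the following statements are equivalent.
\begin{enumerate}[$(1)$]
\item There are polynomials $P_N$ of configurations of $N$ points, for $N$ in an infinite set of integers, such that $P_N^{[m]}\to A_m$ for every $m$.
\item There is a planar Laguerre-P\'{o}lya function $\Phi$ such that $A_m=\Phi(\pd)D^m$ for every $m$.
\end{enumerate}
If these statements hold, then every $A_m$ is positive, and the L\'{e}vy data are unique up to the order of the jumps. The finite bi-free convolution of two such sequences is again such a sequence; the vectors $\gamma$ and the matrices $\Sigma$ are added, and the families of jumps are joined.
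\end{thm}

\begin{proof}
Write the points of a configuration of size $N$ as $(Ns_i^N,Nt_i^N)$, and let
$$\Psi_N=\prod_{i=1}^N\big((1-s_i^N\xi)(1-t_i^N\eta)-s_i^Nt_i^N\lambda\big).$$
We first claim that if $\Psi_N\to\Phi$ coefficientwise, then $P_N^{[m]}\to\Phi(\pd)D^m$.

A factor of $\Psi_N$ has the form $1-s\xi-t\eta+st(\xi\eta-\lambda)$, and the corresponding factor of $P_N$ is $D-sNy-tNx+stN^2$. Thus $P_N$ is obtained from $\Psi_N$ by replacing $\xi^a\eta^b(\xi\eta-\lambda)^c$ with
$$E_{abc}=N^{a+b+2c}\,y^ax^bD^{N-a-b-c}.$$
By \eqref{triangular}, for fixed $a,b,c$,
$$\pd_x^a\pd_y^b\Box^cD^N=(1+O(1/N))E_{abc}+\sum_{r\geq1}O(N^{-r})E_{a-r,b-r,c+r}.$$
Inverting this triangular system and taking the derivative of degree $m$, we get
$$E_{abc}^{[m]}=\sum_{r=0}^{\min(a,b)}\theta_r\,\pd_x^{a-r}\pd_y^{b-r}\Box^{c+r}D^m,$$
where $\theta_0\to1$ and $\theta_r\to0$ for $r\geq1$. For every $N$, the right-hand side vanishes unless $a+c\leq m$ and $b+c\leq m$. So only finitely many coefficients of $\Psi_N$ contribute, and the claim follows.

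Let $S^N_{a,b}=\sum_i(s_i^N)^a(t_i^N)^b$. By \eqref{logfactor}, $\Psi_N$ converges to the function \eqref{LP} provided that
\begin{equation}\label{conv}
\begin{gathered}
(S^N_{1,0},S^N_{0,1})\to\gamma,\qquad\begin{pmatrix}S^N_{2,0}&S^N_{1,1}\\S^N_{1,1}&S^N_{0,2}\end{pmatrix}\to\Sigma+\sum_i\begin{pmatrix}s_i^2&s_it_i\\s_it_i&t_i^2\end{pmatrix},\\
S^N_{a,b}\to\sum_is_i^at_i^b\qquad(a+b\geq3).
\end{gathered}
\end{equation}

Suppose that assertion (2) holds. Write $\Sigma=v_1v_1^{\mathsf T}+v_2v_2^{\mathsf T}$, and let $k=\lfloor\sqrt N\rfloor$. For large $N$, choose the points $(s_i^N,t_i^N)$ as follows. Take the first $k$ jumps, padded with zeros if necessary, and $k$ copies of each of the four points $\pm v_1/\sqrt{2k}$ and $\pm v_2/\sqrt{2k}$. Let the remaining $N-5k$ points be equal to one another and such that the sum of all the points is $\gamma$. By the Cauchy-Schwarz inequality, the squared norms of these last points add up to $O(k/N)$. Hence \eqref{conv} holds, and assertion (1) follows.

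Conversely, suppose that assertion (1) holds. The first marginal of $P_N^{[2]}$ is
$$x^2-2S^N_{1,0}\,x+\frac N{N-1}\big((S^N_{1,0})^2-S^N_{2,0}\big).$$
Thus $S^N_{1,0}$ and $S^N_{2,0}$ converge, and so do $S^N_{0,1}$ and $S^N_{0,2}$. Order the points by decreasing norm, and pass to a subsequence along which $S^N_{1,1}$ and each point $(s_i^N,t_i^N)$ converge. Take the non-zero limits as the jumps. The norm of the $i$-th point is $O(i^{-1/2})$ uniformly in $N$, so the last condition in \eqref{conv} holds by dominated convergence. The matrix $\Sigma$ defined by the second condition is positive semi-definite by Fatou's lemma. This proves assertion (2).

The polynomials $A_m$ are positive by Theorem \ref{rolle} and Lemma \ref{basic}. For uniqueness, give $x,y,\xi,\eta$ weight $1$ and $u,\lambda$ weight $2$. The part of $\Phi$ of weight $k$ lowers the weight by $k$, and by \eqref{triangular} it is determined by its action on $D^m$ when $m\geq k$. So the $A_m$ determine $\Phi$. By \eqref{logfactor}, $\Phi$ determines $\sum_is_i^at_i^b$ for $a+b\geq3$. These numbers determine the compactly supported finite measure $\sum_i(s_i^2+t_i^2)^2\delta_{(s_i,t_i)}$, and hence the jumps. Then $\gamma$ and $\Sigma$ are determined as well. The last assertion holds because convolution multiplies symbols.
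\end{proof}

\begin{exmp}
\begin{enumerate}[$(1)$]
\item Let $\gamma=0$, $\sigma_{11}=\sigma_{22}=1$, and $\sigma_{12}=\rho\in[-1,1]$, with no jumps. Both marginals of $A_m$ are the monic Hermite polynomial $\mathrm{He}_m$, and expanding $D^m$ in powers of $u$ gives
$$A_m^\sharp(x,y)=\sum_{k=0}^{m-1}\frac{m!}{k!}\,\rho^{m-1-k}\,\mathrm{He}_k(x)\mathrm{He}_k(y).$$
This is the finite bi-free Gaussian distribution. For $m=2$, it gives the mass $(1+\rho xy)/4$ to each point $(x,y)\in\{\pm1\}^2$.
\item For any points $(s_1,t_1),\dots,(s_k,t_k)$, the polynomial
$$\prod_{i=1}^k\big(1-s_i\pd_x-t_i\pd_y+s_it_i\Box\big)D^m$$
is positive. This is the finite compound bi-free Poisson distribution.
\end{enumerate}
\end{exmp}

Convolution with a Gaussian polynomial can be described by a classical Markov chain. When $\sigma_{22}=\sigma_{12}=0$, the rates below are, up to a constant factor, those of the eigenvector moment flow of Bourgade and Yau \cite{BY17}.

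\begin{prop}\label{heat}
Let $\Sigma$ be positive semi-definite and $\mathcal L=-\frac12\sigma_{11}\pd_x^2-\sigma_{12}\Lambda-\frac12\sigma_{22}\pd_y^2$. Let $P$ be the polynomial of a configuration with distinct $a_i$ and distinct $b_i$, and move the coordinates according to
$$\frac{da_i}{d\tau}=\sum_{k\neq i}\frac{\sigma_{11}}{a_i-a_k},\qquad\frac{db_i}{d\tau}=\sum_{k\neq i}\frac{\sigma_{22}}{b_i-b_k}.$$
Let $\pi_\tau$ be the Markov chain on $S_n$, started at the identity, which jumps from $\pi$ to $\pi\circ(i\,k)$ at the rate
$$r_{ik}^\pi=\frac{\sigma_{11}}{\Delta^2}-\frac{2\sigma_{12}}{\Delta\Delta'}+\frac{\sigma_{22}}{\Delta'^2}\geq0,\qquad\Delta=a_i-a_k,\quad\Delta'=b_{\pi(i)}-b_{\pi(k)}.$$
Then $e^{\tau\mathcal L}P$ is the expected polynomial of the configuration $(a_i(\tau),b_{\pi_\tau(i)}(\tau))_{i\leq n}$. In particular, it is positive.
\end{prop}

\begin{proof}
The coordinates neither escape nor collide, since $\sum_ia_i^2$ is affine in $\tau$ and $\sum_{i<k}\log|a_i-a_k|$ is non-decreasing, and likewise for the $b_i$. As in \eqref{pairs}, it suffices to compute $\mathcal L$ on a product $F$ of two factors, with points $(a_1,b_1)$ and $(a_2,b_2)$. We have
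$$\mathcal LF=-\sigma_{11}(y-b_1)(y-b_2)-2\sigma_{12}u-\sigma_{22}(x-a_1)(x-a_2)$$
and
$$(\pd_{a_1}-\pd_{a_2})F=-\Delta(y-b_1)(y-b_2)-u\Delta',$$
with a similar formula for $\pd_{b_1}-\pd_{b_2}$. Exchanging $b_1$ and $b_2$ adds $u\Delta\Delta'$ to $F$. So the polynomial $P_\pi$ of the configuration $(a_i,b_{\pi(i)})_{i\leq n}$ satisfies
$$\mathcal LP_\pi=\frac{dP_\pi}{d\tau}+\sum_{i<k}r_{ik}^\pi\big(P_{\pi\circ(i\,k)}-P_\pi\big).$$
Hence the expectation of $P_{\pi_\tau}$ solves the same linear differential equation as $e^{\tau\mathcal L}P$. It is positive because all the $P_\pi$ have the same marginals.
\end{proof}

\section{Bi-free convolution semigroups and infinitely divisible distributions}

In this section we let the degree tend to infinity. Convergence of formal series means convergence of each coefficient.

Let $P\in\cP_n$ be split with marginals $p$ and $q$. By \eqref{splitsymbol}, there are formal series $F_1,F_2,W$ with $F_1(0)=F_2(0)=0$ such that
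\begin{equation}\label{triple}
P=\exp\big(-nF_1(\xi)-nF_2(\eta)-\lambda W(\xi,\eta,\lambda)\big)D^n,\qquad(\xi,\eta,\lambda)=\tfrac1n(\pd_x,\pd_y,\Lambda).
\end{equation}
We call $(F_1,F_2,W)$ a \textit{cumulant triple} of $P$. Triples add under $\bb_n$. We also put $v=nu$ and
$$g_1^P=\frac{p'}{np},\qquad g_2^P=\frac{q'}{nq},\qquad H^P=\frac P{pq}.$$
We regard these as formal power series in $X=1/x$, $Y=1/y$, and $z=vXY$. Note that $G_P=-\pd_vH^P|_{v=0}$.

\begin{lem}\label{cumulants}
Let $P_n\in\cP_n$ be split, for $n$ in an infinite set of integers, and fix a cumulant triple for each $P_n$. Let $\kappa$ be a real $2$-sequence, with series $R_1,R_2,R,g_1,g_2,G$ as in \eqref{Rtransform}. Then the following statements are equivalent.
\begin{enumerate}[$(1)$]
\item The triples satisfy $(F_1',F_2',W)\to(R_1,R_2,R)$.
\item $(g_1^{P_n},g_2^{P_n},H^{P_n})\to(g_1,g_2,e^{-vG})$.
\end{enumerate}
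If they hold, then $G_{P_n}\to G$.
\end{lem}

\begin{proof}
Multiply the exponent in \eqref{triple} by $t\in[0,1]$. This gives a family of split polynomials, whose three series we denote by $h_1,h_2,H$. Let $\nabla_1=h_1+\pd_x/n$ and $\nabla_2=h_2+\pd_y/n$. Differentiating in $t$, we find
\begin{equation}\label{system}
\begin{aligned}
\pd_th_1&=-\pd_x\big(F_1(\nabla_1)1\big),\qquad\pd_th_2=-\pd_y\big(F_2(\nabla_2)1\big),\\
\pd_tH&=-n\sum_{k=1,2}\big(F_k(\nabla_k)H-H\,F_k(\nabla_k)1\big)-W(\nabla_1,\nabla_2,\lambda)\lambda H.
\end{aligned}
\end{equation}
The initial values are $X$, $Y$, and $(1-z/n)^n$. Here $\lambda=v\pd_v^2=XYz\pd_z^2$, and by the Leibniz rule,
$$n\big(\nabla_1^aH-H\,\nabla_1^a1\big)=\sum_{r=1}^a\binom ar n^{1-r}(\nabla_1^{a-r}1)\,\pd_x^rH.$$

Give the coefficient of $\xi^a\eta^b\lambda^c$ in $F_1$, $F_2$, or $\lambda W$ the weight $a+b+2c$. Give the coefficient of $X^aY^bz^c$ in $H$ the weight $a+b$, and give the coefficients of $X^{k+1}$ in $h_1$ and of $Y^{k+1}$ in $h_2$ the weight $k$. The operators $\pd_x$, $\pd_y$, and $\lambda$ raise the degree in $(X,Y)$ by $1$, $1$, and $2$. So \eqref{system} is homogeneous, and it expresses the $t$-derivative of each coefficient of $h_1,h_2,H$ through finitely many of their coefficients of smaller weight. By induction, a coefficient of weight $k$ at $t=1$ is a universal polynomial in $1/n$ and the coefficients of the triple, homogeneous of weight $k$ in the latter.

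Setting $1/n=0$ in these polynomials gives the solution of the system
\begin{equation}\label{limitsystem}
\begin{aligned}
\pd_th_1&=-F_1'(h_1)\pd_xh_1,\qquad\pd_th_2=-F_2'(h_2)\pd_yh_2,\\
\pd_tH&=-F_1'(h_1)\pd_xH-F_2'(h_2)\pd_yH-W(h_1,h_2,\lambda)\lambda H,
\end{aligned}
\end{equation}
with initial values $X$, $Y$, and $e^{-z}$.

Let $g_{1,t},g_{2,t},G_t$ be given by \eqref{Rtransform} for the sequence $t\kappa$. The derivation $\pd_t+R_1(g_{1,t})\pd_x+R_2(g_{2,t})\pd_y$ annihilates $g_{1,t}$ and $g_{2,t}$, and therefore sends $G_t$ to $R(g_{1,t},g_{2,t})G_t^2$. Also $\lambda e^{-vG_t}=vG_t^2e^{-vG_t}$. Hence $(g_{1,t},g_{2,t},e^{-vG_t})$ solves \eqref{limitsystem} when $(F_1',F_2',W)=(R_1,R_2,R)$. This proves $(1)\Rightarrow(2)$.

For the converse, we argue by induction on the weight $k$. By homogeneity, the coefficients of the triple of weight $k$ enter the coefficients of $(h_1,h_2,H)$ of weight $k$ through a linear map depending only on $1/n$. We claim that this map is injective at $1/n=0$. By \eqref{limitsystem}, the coefficient of $\xi^k$ in $F_1$ contributes $k$ times itself to the coefficient of $X^{k+1}$ in $h_1$, and similarly for $F_2$. The monomial $\xi^a\eta^b\lambda^c$ of $\lambda W$ contributes only to $H$, and its contribution is
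$$-X^{a+c}Y^{b+c}(z\pd_z^2)^ce^{-z}.$$
These series are linearly independent, because $e^z(z\pd_z^2)^ce^{-z}$ is a polynomial of degree exactly $c$. This proves the claim.

We can thus select finitely many coefficients of weight $k$ for which the linear map has a left inverse bounded uniformly for large $n$. If assertion (2) holds and the coefficients of the triples of smaller weight converge as in (1), it follows that those of weight $k$ do too. The final assertion follows from (2) by taking the coefficient of $v$.
\end{proof}

We say that a sequence of configurations \textit{converges} to $\mu$ if all the points lie in a fixed compact set and the empirical measures converge weakly to $\mu$.

\begin{thm}\label{limit}
Let $P_n$ and $Q_n$ be the polynomials of configurations of $n$ points converging to $\mu$ and $\nu$, respectively.
\begin{enumerate}[$(1)$]
\item The series $G_{P_n\bb_nQ_n}$ converges to $G_{\mu\bb\nu}$.
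\item Suppose that $m=m(n)\leq n$ and $n/m\to t\in[1,\infty)$. Then the probability measures of $P_n^{[m]}$, dilated by the factor $t$, converge weakly to a compactly supported probability measure $\mu_t$ with $\kappa^{\mu_t}=t\kappa^\mu$.
\end{enumerate}
\end{thm}

\begin{proof}
For a configuration we have
$$H^{P_n}=\prod_{i=1}^n\left(1-\frac v{n(x-a_i)(y-b_i)}\right)\longrightarrow e^{-vG_\mu},$$
and $g_1^{P_n}$ and $g_2^{P_n}$ converge to the Cauchy transforms of the marginals of $\mu$. So the statements of Lemma \ref{cumulants} hold for $P_n$ with $\kappa^\mu$, and for $Q_n$ with $\kappa^\nu$. Since triples add under $\bb_n$, assertion (1) follows from the same lemma.

A symbol of $P_n$ is also a symbol of $P_n^{[m]}$, because $\Box$ commutes with $\Phi(\pd)$. With $\rho=m/n$, a triple $(F_1,F_2,W)$ of $P_n$ therefore gives the triple
$$\big(\rho^{-1}F_1(\rho\xi),\ \rho^{-1}F_2(\rho\eta),\ \rho W(\rho\xi,\rho\eta,\rho\lambda)\big)$$
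of $P_n^{[m]}$. Its limit corresponds to the sequence $t^{1-a-b}\kappa^\mu_{a,b}$. By Theorem \ref{rolle}, the polynomials $P_n^{[m]}$ define probability measures, and these are supported in a fixed square. By Lemma \ref{cumulants}, their moments converge. They therefore converge weakly to a probability measure whose bi-free cumulants are $t^{1-a-b}\kappa^\mu_{a,b}$. Dilation by $t$ multiplies these cumulants by $t^{a+b}$, which proves assertion (2).
\end{proof}

Every compactly supported $\mu$ is a limit of configurations. Theorem \ref{limit} thus gives a new proof of the existence of the semigroup $(\mu_t)_{t\geq1}$ of \cite[Section 5]{GHM}.

By \cite[Section 3.3]{GHM} (see also \cite{HW16}), the cumulants of a compactly supported $\bb$-infinitely divisible distribution have the form
\begin{equation}\label{IDcumulants}
\begin{aligned}
\sum_{a+b\geq1}\kappa_{a,b}\xi^a\eta^b={}&\gamma_1\xi+\gamma_2\eta+\sigma_{11}\xi^2+\sigma_{12}\xi\eta+\sigma_{22}\eta^2\\
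&+\int\left(\frac1{(1-s\xi)(1-t\eta)}-1-s\xi-t\eta\right)d\nu(s,t).
\end{aligned}
\end{equation}
Here $\Sigma$ is positive semi-definite, and $\nu$ is a positive measure on $\R^2\setminus\{(0,0)\}$ with bounded support and $\int(s^2+t^2)\,d\nu<\infty$. In the notation of \cite{GHM}, $\nu=(\rho_1+\rho_2)/(s^2+t^2)$ away from the origin, and $\Sigma$ consists of the masses of $\rho_1,\rho,\rho_2$ at the origin.

\begin{thm}\label{limitID}
Let $\kappa$ be given by \eqref{IDcumulants}. Then there are planar Laguerre-P\'{o}lya functions $\Phi_m$ such that the probability measures of $\Phi_m(\pd)D^m$ converge weakly to a compactly supported probability measure with bi-free cumulants $\kappa$. This measure is $\bb$-infinitely divisible, and every compactly supported $\bb$-infinitely divisible distribution arises in this way.
\end{thm}

\begin{proof}
Restrict $\nu$ to the complement of a small disc about the origin, and approximate the restriction by atoms of mass $1/m$. A diagonal argument gives finite families of non-zero points $(s_i^m,t_i^m)$ in a fixed bounded set such that
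$$\frac1m\sum_i(s_i^m)^a(t_i^m)^b\to\int s^at^b\,d\nu\qquad(a+b\geq2).$$
Let $\Phi_m$ have the L\'{e}vy data $\gamma$, $\Sigma/m$, and $(s_i^m/m,t_i^m/m)$. By \eqref{logfactor}, the polynomial $\Phi_m(\pd)D^m$ has a cumulant triple with
\begin{align*}
F_1'(\xi)&=\gamma_1+\sigma_{11}\xi+\frac1m\sum_i\frac{(s_i^m)^2\xi}{1-s_i^m\xi},\\
W(\xi,\eta,\lambda)&=\sigma_{12}+\sum_{c\geq1}\frac{\lambda^{c-1}}{c\,m^c}\sum_i\left(\frac{s_i^mt_i^m}{(1-s_i^m\xi)(1-t_i^m\eta)}\right)^c,
\end{align*}
and with $F_2'$ analogous to $F_1'$. The terms with $c\geq2$ tend to $0$, so statement (1) of Lemma \ref{cumulants} holds for $\kappa$.

By Theorem \ref{LH}, the polynomials $\Phi_m(\pd)D^m$ define probability measures. By Lemma \ref{cumulants}, their moments converge to the coefficients of $G$. These coefficients grow at most exponentially, since $R_1$, $R_2$, and $R$ converge near the origin. Hence the measures converge weakly to a compactly supported probability measure with Cauchy transform $G$, that is, with bi-free cumulants $\kappa$. For every $k\in\mathbb N$, the sequence $\kappa/k$ also has the form \eqref{IDcumulants}, so the limit is $\bb$-infinitely divisible. The last assertion follows from the representation \eqref{IDcumulants}.
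\end{proof}

\begin{rmk}\label{open}
We have shown that $P\bb_nQ$ is positive when both factors belong to the class of Theorem \ref{LH}. By Proposition \ref{heat} and Lemma \ref{basic}, it is also positive when one factor is Gaussian and the other is the polynomial of an arbitrary configuration. We expect positivity for the polynomials of any two configurations, which would be a planar version of Walsh's theorem \cite{W22}, but we have not proved this. For this reason, Theorem \ref{limit}(1) asserts only the convergence of moments.
\end{rmk}

\end{document}
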